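# An exact Newtonian analogue of steady flows in stationary spacetimes: black holes and naked singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

We formulate a Newtonian analogous potential, quadratic in the velocity, for an arbitrary stationary spacetime. Earlier potentials reproduce the paths of free particles. The present one also reproduces every steady perfect-fluid flow exactly. Such a flow has the streamlines, pressure and shock surfaces of a steady Newtonian flow in Euclidean space, whose equation of state we give explicitly. No spatial symmetry is assumed, and the temperature and speed may be relativistic. Geodesics are the pressureless case, and their frequencies are recovered exactly through one local clock common to all orbits. For the Schwarzschild geometry the potential is $-GM(1+\dot r^2/c^2)/(r-2GM/c^2)$. We also give it for the Janis-Newman-Winicour (JNW), Reissner-Nordström (RN) and Kerr-Newman geometries, including their naked singularities. Finally, we prove that it is the only exact quadratic potential, up to trivial changes, under a mild hypothesis that covers the relativistic ideal gas.

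## I. Introduction

Accreting gas is one of the few probes that might tell a naked singularity from a black hole (BH). Since the work of Paczyński and Wiita [1], such gas has often been modelled by Newtonian hydrodynamics in a modified potential. The value of these models depends on how much of general relativity (GR) the potential retains.

Tejeda and Rosswog [2] found velocity dependent potentials that give the exact paths of test particles in a class of static spherical geometries. Ghosh, Sarkar and Bhadra [3] extended the construction to the JNW metric and applied it to naked singularities. Their orbital frequencies are approximate, with errors of up to about 17% in the RN case. The same authors later obtained the exact time dependence with a potential that contains the energy of the particle as a parameter [4]. Witzany and Lämmerzahl [5] treated all stationary spacetimes, but their Hamiltonian is not quadratic when the spacetime rotates.

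The exact statements in these works concern free particles, whereas accretion flows have pressure. The fluid equations of [5] are restricted to static spacetimes and neglect relativistic temperatures and speeds. The effective potential of Dihingia et al. [6] gives a Newtonian radial equation only after the radial Lorentz factor and the specific enthalpy are set to unity.

In this work we remove these approximations for steady flows. We show that a single potential, fixed by the metric alone, turns steady relativistic hydrodynamics into Newtonian hydrodynamics (Theorem 1). We then show that essentially no other quadratic potential does so, and in particular not that of [2,3] (Theorem 2).

Several ingredients are known. The reduction of stationary geodesics to a mechanical system is classical [7] and has been applied to Kerr-Schild metrics [8]. Abramowicz [9] derived the Paczyński-Wiita potential from $g^{tt}$. In flat spacetime, Chiu [10] and Königl [11] cast steady relativistic gas dynamics in Newtonian form. Rescaling a flow separately on each streamline goes back to Munk and Prim [12]. To our knowledge, the exact fluid correspondence in a gravitational field and its uniqueness are new.

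We formulate the potential in §II, and specialize it to the JNW geometry in §III and to the RN and Kerr-Newman geometries in §IV. The two theorems are proved in §V and §VI. In §VII we treat simple accretion flows. We discuss the scope of the results in §VIII and conclude in §IX. We set $G=c=1$.

## II. Formulation of a Newtonian analogous potential for a general stationary spacetime

Where $\partial_t$ is timelike, a smooth stationary metric can be written as

$$ds^2=-N^2(dt+A_idx^i)^2+k_{ij}dx^idx^j,\qquad \mu\equiv\sqrt{-g}=N\sqrt{\det k}, \tag{1}$$

with coefficients independent of $t$. No field equation is assumed. For a four-velocity $u$ with proper time $\tau$ we define

$$\epsilon=-u_t,\qquad P_i=\frac{u_i}{\epsilon},\qquad d\sigma=\epsilon\,d\tau,\qquad v^i=\frac{dx^i}{d\sigma}=\frac{u^i}{\epsilon}. \tag{2}$$

The parameter $\sigma$ will be the Newtonian time, and overdots denote $d/d\sigma$.

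Along a geodesic $\epsilon$ is constant, so $\sigma$ is affine. The motion is generated by $\frac12g^{\alpha\beta}P_\alpha P_\beta$ with $P_t=-1$. Adding the constant $\frac12$ gives

$$\mathcal H=\tfrac12\left(g^{ij}P_iP_j-2g^{ti}P_i+g^{tt}+1\right). \tag{3}$$

For any $u$, geodesic or not, we have $v^i=\partial\mathcal H/\partial P_i$.

The inverse of the metric (1) has $g^{ij}=k^{ij}$, $g^{ti}=-k^{ij}A_j$ and $g^{tt}=k^{ij}A_iA_j-N^{-2}$. Hence $\mathcal H=\frac12k^{ij}(P_i+A_i)(P_j+A_j)+\Phi$, and its Legendre transform is

$$\mathcal L=\tfrac12k_{ij}v^iv^j-A_iv^i-\Phi,\qquad \Phi=\tfrac12\left(1-N^{-2}\right). \tag{4}$$

By $u^\alpha u_\alpha=-1$, the Newtonian energy is

$$E=\mathcal H=\tfrac12k_{ij}v^iv^j+\Phi=\tfrac12\left(1-\epsilon^{-2}\right). \tag{5}$$

Thus the orbits of $\mathcal L$ with $E<\frac12$ are exactly the spatial paths of the timelike geodesics. The orbits with $E=\frac12$ are the light rays. The coordinate time follows from

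$$Z\equiv\frac{dt}{d\sigma}=\frac{u^t}{\epsilon}=g^{ti}P_i-g^{tt}=N^{-2}-A_iv^i. \tag{6}$$

For a static metric this reads $d\sigma=N^2dt$, a clock that depends on position alone. In [2,3] the corresponding factor is $\epsilon$, which differs from orbit to orbit.

We now choose spatial coordinates in which $\mu=1$, and regard them as Cartesian coordinates of Euclidean space. This is always possible locally, by replacing $x^1$ with $\int\mu\,dx^1$, and it is global in the examples below. Writing $\mathcal L=\frac12|\mathbf v|^2-V$, we obtain the analogous potential

$$\boxed{V=\Phi+A_iv^i+\tfrac12(\delta_{ij}-k_{ij})v^iv^j.} \tag{7}$$

## III. Orbital dynamics around JNW spacetime

The JNW metric is

$$ds^2=-f^\gamma dt^2+f^{-\gamma}dr^2+r^2f^{1-\gamma}d\Omega^2,\qquad f=1-\frac{r_0}{r},\qquad r_0=\frac{2M}{\gamma},$$

with $0<\gamma\le1$ and $d\Omega^2=d\theta^2+\sin^2\theta\,d\phi^2$. For $\gamma<1$ it has a naked singularity at $r_0$.

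The volume element $\mu=r^2f^{1-\gamma}\sin\theta$ becomes Euclidean in terms of the radius $R$ defined by $R^3=r_0^3+3\int_{r_0}^rr^2f^{1-\gamma}dr$. Eq. (7) then gives

$$V_{\rm JNW}=\frac{1-f^{-\gamma}}{2}+\frac12\left(1-\frac{R^4f^{\gamma-2}}{r^4}\right)\dot R^2+\frac12\left(R^2-r^2f^{1-\gamma}\right)\dot\Omega^2. \tag{8}$$

Circular orbits of angular momentum $\lambda$ are the critical points of $U=\Phi+\lambda^2/(2r^2f^{1-\gamma})$. This gives

$$\lambda^2=\frac{Mr^2f^{1-2\gamma}}{r-(1+\gamma)r_0/2}.$$

The Newtonian orbital frequency is $\lambda/(r^2f^{1-\gamma})$, and the Newtonian epicyclic frequency is $(f^\gamma U'')^{1/2}$. Multiplying each by $N^2$, as Eq. (6) requires, we find

$$\Omega_K^2=\frac{Mf^{2\gamma-1}}{r^2\,[\,r-(1+\gamma)r_0/2\,]},\qquad \frac{\kappa^2}{\Omega_K^2}=\frac{r^2-(1+3\gamma)r_0r+\frac12(1+\gamma)(1+2\gamma)r_0^2}{r^2f}. \tag{9}$$

These are the exact GR frequencies. The first agrees with the GR expression in Eq. (28) of [3], which the potential of that paper only approximates.

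## IV. Orbital dynamics around RN and Kerr-Newman spacetimes

Consider a stationary Kerr-Schild metric

$$ds^2=-dt^2+d\mathbf x^2+2H(dt+\mathbf l\cdot d\mathbf x)^2,\qquad |\mathbf l|=1.$$

It has $\mu=1$. Completing the square gives $N^2=1-2H$, $A_i=2\Phi l_i$ and $k_{ij}=\delta_{ij}-2\Phi l_il_j$. Therefore

$$V=-\frac{H}{1-2H}\,(1+\mathbf l\cdot\mathbf v)^2,\qquad \mathcal H=\tfrac12|\mathbf P|^2-H(1+\mathbf l\cdot\mathbf P)^2. \tag{10}$$

The Kerr-Newman geometry, with any spin $a$ and charge $Q$, has

$$H=\frac{r^2(2Mr-Q^2)}{2(r^4+a^2z^2)},\qquad \mathbf l=\left(\frac{rx+ay}{r^2+a^2},\ \frac{ry-ax}{r^2+a^2},\ \frac zr\right),$$

where $r$ is defined by $|\mathbf l|=1$. The Hamiltonian in Eq. (10) is regular at the ergosurface and at the horizon.

For $a=0$ we have $\mathbf l\cdot\mathbf v=\dot r$. The term linear in $\dot r$ is then a total derivative, and dropping it amounts to using the static time coordinate. With $f=1-2M/r+Q^2/r^2$ we obtain

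$$V_{\rm RN}=\tfrac12\left(1-f^{-1}\right)(1+\dot r^2),\qquad V_{\rm Schw}=-\frac{M\,(1+\dot r^2)}{r-2M}. \tag{11}$$

The second expression is the Paczyński-Wiita potential multiplied by $1+\dot r^2$.

Proceeding as in §III, we have $\Omega_K^2=f^2\Phi'/r$ and $\kappa^2=f^3(\Phi''+3\Phi'/r)$. These give the exact RN values

$$\Omega_K^2=\frac{Mr-Q^2}{r^4},\qquad \kappa^2=\frac{Mr^3-6M^2r^2+9MQ^2r-4Q^4}{r^6}. \tag{12}$$

## V. Steady flows with pressure

### A. The two fluids

Let the relativistic fluid have rest-mass density $n$, pressure $p$, specific entropy $s$ and energy density $e$. Its equation of state is given by the specific enthalpy $h(p,s)=(e+p)/n>0$, with $dh=dp/n+T\,ds$ and $n,T>0$. It obeys

$$\nabla_\alpha T^{\alpha}{}_{\beta}=0,\qquad \nabla_\alpha(nu^\alpha)=0,\qquad \nabla_\alpha(nsu^\alpha)\ge0, \tag{13}$$

where $T^{\alpha}{}_{\beta}=nh\,u^\alpha u_\beta+p\,\delta^\alpha_\beta$. We read these equations in the sense of distributions, for locally bounded fields. Shocks and contact discontinuities are therefore included.

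The Newtonian gas has pressure $p$, specific entropy $S$ and an advected scalar $\chi>0$, which plays the role of a chemical composition. We define it by the specific enthalpy

$$w(p,S,\chi)=\tfrac12\,\chi^2\,h(p,S/\chi)^2. \tag{14}$$

This does not depend on position or on the metric. As usual, the density $\rho$ is given by $1/\rho=\partial w/\partial p=\chi^2h/n$. The temperature $\partial w/\partial S=\chi hT$ is positive.

The steady Newtonian equations of mass, momentum, energy, composition and entropy are

$$\partial_i(\mu\rho v^i)=0, \tag{15a}$$

$$\partial_i(\mu\rho v^iP_j)+\mu\,\partial_jp=\mu\rho\,\frac{\partial\mathcal L}{\partial x^j},\qquad P_j=\frac{\partial\mathcal L}{\partial v^j}, \tag{15b}$$

$$\partial_i\left[\mu\rho v^i(E+w)\right]=0, \tag{15c}$$

$$\partial_i(\mu\rho\chi v^i)=0,\qquad \partial_i(\mu\rho Sv^i)\ge0. \tag{15d}$$

For smooth flows in Cartesian coordinates, Eqs. (15a,b) are the ordinary continuity and Euler equations with the generalized force of $V$:

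$$\nabla\cdot(\rho\mathbf v)=0,\qquad (\mathbf v\cdot\nabla)\mathbf v=-\frac{\nabla p}{\rho}-\frac{\partial V}{\partial\mathbf x}+(\mathbf v\cdot\nabla)\frac{\partial V}{\partial\mathbf v}. \tag{16}$$

### B. The correspondence

**Theorem 1.** *In any region where $\partial_t$ is timelike, the relations*

$$v^i=\frac{u^i}{\epsilon},\qquad \rho=nh\epsilon^2,\qquad \chi=\frac1{h\epsilon},\qquad S=\chi s, \tag{17}$$

*with $p$ unchanged, give a one-to-one correspondence between the steady solutions of Eq. (13) and the solutions of Eq. (15) whose Bernoulli function is $E+w=\frac12$. Corresponding flows have the same streamlines, pressure and discontinuities.*

*Proof.* We first check the algebraic relations. Eqs. (14) and (17) give

$$w=\frac1{2\epsilon^2},\qquad \frac{\partial w}{\partial p}=\frac{\chi^2h}{n}=\frac1{nh\epsilon^2}.$$

So the density in Eq. (17) is the thermodynamic density of the gas (14). By Eq. (5), $E+w=\frac12$.

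Conversely, take a Newtonian state with $E+w=\frac12$. Put $s=S/\chi$, $\epsilon=1/(\chi h)$ and $u_\alpha=\epsilon(-1,P_i)$. Eq. (3) gives

$$u^\alpha u_\alpha=\epsilon^2(2E-1)=-2w\epsilon^2=-1.$$

The vector $u$ is future directed because $\epsilon>0$. This inverts Eq. (17).

Next, Eqs. (2) and (17) identify the fluxes:

$$T^i{}_t=-\rho v^i,\qquad T^i{}_j=\rho v^iP_j+p\,\delta^i_j,\qquad nu^i=\rho\chi v^i,\qquad nsu^i=\rho Sv^i. \tag{18}$$

The last two identities turn the last two relations of Eq. (13) into Eq. (15d).

For steady fields, the first relation of Eq. (13) is

$$\partial_i(\mu T^i{}_\beta)=\tfrac12\mu\,T^{\alpha\nu}\partial_\beta g_{\alpha\nu}.$$

Its $t$ component has no source and is Eq. (15a). For $\beta=j$ we use

$$u^\alpha u^\nu\partial_jg_{\alpha\nu}=-u_\alpha u_\nu\,\partial_jg^{\alpha\nu},\qquad \tfrac12g^{\alpha\nu}\partial_jg_{\alpha\nu}=\partial_j\ln\mu.$$

With Eq. (3), the source becomes

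$$-\mu\rho\,\frac{\partial\mathcal H}{\partial x^j}\bigg|_P+p\,\partial_j\mu=\mu\rho\,\frac{\partial\mathcal L}{\partial x^j}\bigg|_v+p\,\partial_j\mu .$$

This gives Eq. (15b). Finally, Eq. (15c) is one half of Eq. (15a).

Each step is reversible. None differentiates a fluid variable, so the equivalence holds for distributional solutions, including their jump and entropy conditions. ∎

The roles of the conservation laws are exchanged. The Newtonian mass current is the relativistic energy current, and $\chi$ is the rest mass carried per unit energy.

The condition $E+w=\frac12$ places no restriction on the relativistic flow. It only fixes the label $\chi$. In a piecewise smooth flow it need only be imposed at one point of each streamline, since Eqs. (15a,c) carry it along the streamline and through shocks.

The identities above use only $\epsilon>0$. With $v^i=\partial\mathcal H/\partial P_i$ and the source written in terms of $\mathcal H$, they remain valid inside an ergoregion and across a horizon. There one must restrict to states for which $(-1,P_i)$ is future directed.

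### C. Equations of state

Let $c_s$ be the relativistic sound speed. Along an adiabat, $d\ln n=dp/(nhc_s^2)$ and $d\ln h=dp/(nh)$. Since $\rho=n/(\chi^2h)$, the Newtonian sound speed $a_s$ obeys

$$a_s^2=\frac{c_s^2}{\epsilon^2(1-c_s^2)}. \tag{19}$$

Thus $0<a_s^2<\infty$ exactly when $0<c_s^2<1$.

By Eq. (5), $k_{ij}v^iv^j=(W^2-1)/\epsilon^2$, where $W=\epsilon/N$ is the Lorentz factor relative to the stationary observer. The condition $k_{ij}v^iv^j=a_s^2$ therefore gives the relativistic sonic surface.

Two cases lead to the ordinary Newtonian ideal gas of index $\Gamma$. We write its Bernoulli function as $b=E+\Gamma p/[(\Gamma-1)\rho]$.

1. If $p=\omega e$ with $0<\omega<1$, then $h\propto p^{\omega/(1+\omega)}$ at fixed $s$. Eq. (14) is then an ideal gas with $\Gamma=(1+\omega)/(1-\omega)$ and $b=\frac12$. Radiation has $\Gamma=2$.

2. If $h^2=1+K(s)\,p^{(\Gamma-1)/\Gamma}$ with $K,K'>0$, then $w=\frac12\chi^2+\Gamma p/[(\Gamma-1)\rho]$ and $b=\frac12(1-\chi^2)$. This relativistic fluid is causal, and at low temperature it reduces to the ideal gas of index $\Gamma$.

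In case 2 we may simply define $\chi=\sqrt{1-2b}$. This is constant along streamlines and through shocks, as Eq. (15d) requires. At fixed $\chi$, the entropy $s$ increases with $p/\rho^\Gamma$, so the shock admissibility conditions agree.

Hence *every piecewise smooth steady flow of an ordinary ideal gas in the potential (7), with $b<\frac12$, is an exact GR flow of the fluid in case 2.*

## VI. Uniqueness of the potential

Consider any other Newtonian model on the same space. Let it have a volume element $\tilde\mu$ and a Lagrangian

$$\tilde{\mathcal L}=\tfrac12\tilde k_{ij}\tilde v^i\tilde v^j-\tilde A_i\tilde v^i-\tilde\Phi,$$

with $\tilde k$ positive definite. This includes the potentials of [1–3].

We label a relativistic state by $(v,p,s)$. Here $(p,s)$ lies in an open set and $0<|v|<1/N$, with $|v|^2=k_{ij}v^iv^j$. The label $\chi$ is then fixed by

$$\chi^2h^2=N^{-2}-|v|^2. \tag{20}$$

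We call the model *exact* if there are smooth functions $\zeta>0$, $\tilde\rho>0$ and $\tilde p$ of $(x,v,p,s)$ with the following property. Whenever a state and its first derivatives satisfy the steady relativistic equations at a point, the fields $\tilde v=\zeta v$, $\tilde\rho$ and $\tilde p$ satisfy the model's mass and momentum equations there.

The streamlines are thus kept, while the speed, density and pressure may be redefined freely. No equation of state is required of the model.

**Theorem 2.** *Let a model be exact, and assume one of the following:*

*(i) $\tilde p=p$;*

*(ii) at fixed $s$, the functions $1$, $h^2$, $h/n$ and $ph/n$ of $p$ are linearly independent on every interval.*

*Then, near each point, $\tilde\mu/\mu$ is constant, and $\tilde{\mathcal L}$ differs from Eq. (4) only by constant rescalings of time and mass, an additive constant and a total derivative.*

Condition (ii) holds for the usual relativistic ideal gas, $h=1+K(s)p^m$ with $0<m<1$. Indeed, only $h/n$ contains the power $p^{m-1}$, and the other three functions span $\{1,p^m,p^{2m}\}$.

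*Proof.* Here a dot denotes $v^i\partial_i$, $\nabla$ is the connection of $k$, $F_{ij}=\partial_iA_j-\partial_jA_i$, and $d_x$ denotes differentiation at fixed state. By Theorem 1, the smooth relativistic equations are

$$\partial_i(\mu\rho v^i)=0,\qquad \rho\,[\,k\nabla_vv+Fv+d\Phi\,]=-dp,\qquad \dot s=0. \tag{21}$$

Together with Eq. (20), they imply $\dot\chi=0$.

At a given point and state, the acceleration $\dot v$ is arbitrary. The second equation merely fixes $dp$, and the first is satisfied by adjusting the derivatives of $v$ transverse to the flow.

*Step 1: the pressure.* Given a vector $z$, choose a covector $\nu\ne0$ with $\nu(v)=\nu(z)=0$. Adding $\nu_j$ to $\partial_js$, or $z^i\nu_j$ to $\partial_jv^i$, preserves Eq. (21) and all derivatives along the flow.

In the model's momentum equation only $d\tilde p$ can change. It changes by $\tilde p_s\,\nu$ or by $(z\cdot\partial_v\tilde p)\,\nu$, and both must vanish. Hence $\tilde p=\tilde p(x,p)$, and that equation reads

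$$\tilde\rho\left[\zeta^2\tilde k\tilde\nabla_vv+\zeta\dot\zeta\,\tilde kv+\zeta\tilde Fv+d\tilde\Phi\right]+d_x\tilde p=\tilde p_p\,\rho\,[\,k\nabla_vv+Fv+d\Phi\,]. \tag{22}$$

*Step 2: the kinetic metric.* Both sides of Eq. (22) are affine in $\dot v$. Their linear parts show that $(\tilde\rho\zeta^2\tilde k-\tilde p_p\rho k)\dot v$ is always a multiple of $\tilde kv$.

So $\tilde k$ and $k$ are proportional on the plane $\tilde k$-orthogonal to $v$. Every plane arises for some $v$, and any two planes share a line. The factor of proportionality is therefore the same for all planes:

$$\tilde k=\varphi(x)\,k,\qquad \tilde\rho\,\zeta^2\varphi=\tilde p_p\,\rho. \tag{23}$$

Returning to Eq. (22), we see that $\dot\zeta$ is independent of $\dot v$.

*Step 3: the clock and the density.* By Eq. (20), we may use $(x,v,s,\chi)$ as independent variables. At fixed $(x,s,\chi)$, the velocity ranges over a spherical shell, and $p$ varies with $|v|$ alone.

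Any function $G$ of these variables has $\dot G=v\cdot\partial_xG+\dot v\cdot\partial_vG$. Step 2 therefore gives $\partial_v\zeta=0$.

The two mass equations require $\dot G=0$ for

$$G=\frac{\tilde\mu\tilde\rho\zeta}{\mu\rho}=\frac{\tilde\mu\,\tilde p_p}{\mu\,\zeta\varphi}. \tag{24}$$

Since $\dot v$ is arbitrary, $\partial_vG=0$. Since $v$ ranges over an open set, it follows that $\partial_xG=0$ too. Then $\tilde p_p$ is independent of $p$, and

$$\tilde p=\alpha(x)\,p+\beta(x),\qquad \alpha>0.$$

*Step 4: the remaining terms.* For $\tilde k=\varphi k$, the connections are related by

$$k\tilde\nabla_vv=k\nabla_vv+(v\cdot d\ln\varphi)\,kv-\tfrac12|v|^2\,d\ln\varphi .$$

Dividing Eq. (22) by $\alpha\rho$ and using Eq. (23), we obtain

$$\big(v\cdot d_x\ln(\zeta\varphi)\big)\,kv-\tfrac12|v|^2d\ln\varphi+\frac{\tilde Fv}{\zeta\varphi}+\frac{d\tilde\Phi}{\zeta^2\varphi}+\frac{p\,d\alpha+d\beta}{\alpha\rho}=Fv+d\Phi. \tag{25}$$

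The part odd in $v$ gives $\tilde F=\zeta\varphi F$.

In the even part, only the first term depends on the direction of $v$, so it must be constant on each sphere $|v|=\text{const}$. It vanishes for some direction, hence for all. Thus $d_x(\zeta\varphi)=0$.

Using Eq. (20) and $1/\rho=\chi^2h/n$, the rest of Eq. (25) says that

$$\tfrac12h^2\,d\ln\varphi+\frac hn\,\frac{p\,d\alpha+d\beta}{\alpha}$$

is independent of $p$. Under (ii), this forces $d\varphi=d\alpha=d\beta=0$. Under (i) we have $\alpha=1$ and $\beta=0$, and $d\varphi=0$ follows because $h$ increases strictly with $p$.

For fixed $(s,\chi)$, the factors $\varphi$ and $\zeta$ are therefore constants. Eq. (25) gives $d\tilde\Phi=\zeta^2\varphi\,d\Phi$, and Eq. (24) shows that $\tilde\mu/\mu$ is constant. Altogether,

$$\tilde{\mathcal L}(x,\zeta v)=\zeta^2\varphi\,\mathcal L(x,v)$$

up to a constant and a total derivative. ∎

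The potentials of [2,3] have $\tilde k=k/N^2$, so $\varphi=N^{-2}$ is not constant. Although their particle paths are exact, no local redefinition of speed, density and pressure makes them exact for the relativistic ideal gas.

Some hypothesis like (i) or (ii) is necessary. A radiation fluid is conformally invariant, so applying Theorem 1 to a conformally related metric gives further exact models with a rescaled pressure.

## VII. Accretion flows

### A. Discs

In the potential (11), only the radial Euler equation differs from Newtonian hydrodynamics in the scalar potential $\Phi$. It reads

$$(1-2\Phi)\,\ddot r-r\dot\Omega^2=-\Phi'\,(1-\dot r^2)-\frac{\partial_rp}{\rho}. \tag{26}$$

For purely azimuthal motion even this difference disappears. So every stationary Paczyński-Wiita torus of the gas (14), with $E+w=\frac12$, is an exact Schwarzschild torus, whatever its rotation law.

For a thin Keplerian disc, Eq. (5) gives the exact efficiency

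$$\eta=1-(1-2E_{\rm ms})^{-1/2},$$

where $E_{\rm ms}$ is the Newtonian energy of the marginally stable orbit. For Schwarzschild, $E_{\rm ms}=-1/16$ gives $\eta=1-\sqrt{8/9}$. The potential of [2,3] gives $1/18$ when its binding energy is used directly.

### B. Spherical inflow

Consider a smooth radial flow in a static spherical geometry with areal radius $\varrho$. Let the fluid be as in case 1 or 2 of §V C, and at rest at infinity.

Put $q=|v|$, and let $a_\infty$ be the Newtonian sound speed at infinity. The rate of energy inflow is $\dot M=4\pi N\varrho^2\rho q$. The flow obeys Bondi's relations

$$\frac{q^2}{2}+\frac{a_s^2}{\Gamma-1}=b-\Phi,\qquad \frac{\rho}{\rho_\infty}=\left(\frac{a_s}{a_\infty}\right)^{2/(\Gamma-1)},\qquad b=\frac{a_\infty^2}{\Gamma-1}.$$

At each radius, $\rho q$ is largest when $q=a_s$. Hence

$$\dot M\le4\pi\rho_\infty a_\infty\,N\varrho^2\left[\frac{2\,(1-\Phi/b)}{\Gamma+1}\right]^{\frac{\Gamma+1}{2(\Gamma-1)}}. \tag{27}$$

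Conversely, $\rho q$ increases strictly with $q$ on the subsonic branch. Every positive $\dot M$ below the infimum of the right side therefore gives a smooth solution.

In the JNW geometry, the right side behaves as $f^{\,1-\gamma\Gamma/(\Gamma-1)}$ near the singularity. It is positive for $r>r_0$ and grows without bound at infinity. Smooth steady inflow thus reaches the singularity if and only if

$$\gamma\ge1-\frac1\Gamma. \tag{28}$$

The threshold is $\gamma=2/5$ for $\Gamma=5/3$, and $\gamma=1/2$ for radiation.

Two known results serve as checks.

- For an RN naked singularity, $\Phi\to\frac12$ as $r\to0$. Eq. (27) then allows no inflow for $b\le\frac12$, in agreement with [13].
- For radiation, $\Gamma=2$, $b=\frac12$ and $\rho_\infty=4e_\infty/3$. The right side of Eq. (27) becomes $32\pi e_\infty\varrho^2/(9\sqrt3\,N^2)$. Its Schwarzschild minimum is $32\sqrt3\,\pi M^2e_\infty$, which is the GR rate [14].

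## VIII. Discussion

The Newtonian variables must be translated before they are compared with observations. The pressure and streamlines need no translation. The rest-mass density is $n=\rho\chi^2h$, and the coordinate velocity is $dx^i/dt=v^i/Z$. In particular, $\sigma$ is not the time of a distant observer, and frequencies are exact only after Eq. (6) has been applied.

The departure from exactness in unsteady flows can be written down explicitly. The time components accompanying Eq. (18) are

$$T^t{}_t=p-\rho Z,\qquad T^t{}_j=\rho ZP_j,\qquad nu^t=\rho\chi Z.$$

The full GR conservation laws are therefore obtained by adding $\partial_t[\mu(\rho Z-p)]$ to Eq. (15a), $\partial_t(\mu\rho ZP_j)$ to Eq. (15b), and $\partial_t(\mu\rho Z\chi)$ to the composition equation.

Apart from the local clock $Z$, the only non-Newtonian term in these laws is $-\mu\,\partial_tp$. It vanishes for steady flows and for dust, but not for sound waves. We therefore do not claim that an unmodified Newtonian evolution reproduces the transients or the stability of a hot flow. Viscosity, cooling and magnetic fields are also outside the theorems.

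The metric is taken as given, but nothing requires it to be a vacuum solution. Theorem 1 thus also describes a stationary self-gravitating fluid in its own field.

## IX. Conclusion

We have extended the Newtonian analogue of [3] from free particles in static spherical geometries to all steady perfect-fluid flows in all stationary spacetimes. The potential (7) remains quadratic in the velocity and contains no parameter of the orbit or the flow. It reproduces streamlines, pressures, sonic surfaces and shocks exactly. It also gives the exact orbital and epicyclic frequencies through a single local clock.

Under either hypothesis of Theorem 2, it is the only quadratic potential that is exact for steady flows. Steady inviscid accretion onto BHs and naked singularities can therefore be studied with Newtonian hydrodynamics without any loss of relativistic accuracy.

## References

[1] B. Paczyński and P. J. Wiita, Astron. Astrophys. **88**, 23 (1980).

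[2] E. Tejeda and S. Rosswog, Mon. Not. R. Astron. Soc. **433**, 1930 (2013); arXiv:1402.1171.

[3] S. Ghosh, T. Sarkar and A. Bhadra, Phys. Rev. D **92**, 083010 (2015), arXiv:1511.02009.

[4] S. Ghosh, T. Sarkar and A. Bhadra, arXiv:1701.05745.

[5] V. Witzany and C. Lämmerzahl, arXiv:1601.01034.

[6] I. K. Dihingia, S. Das, D. Maity and S. Chakrabarti, arXiv:1806.08481.

[7] J. L. Flores and M. Sánchez, arXiv:math/0106174; A. M. Candela and M. Sánchez, arXiv:math/0610144.

[8] P. Galindo and M. Mars, arXiv:1405.7627.

[9] M. A. Abramowicz, arXiv:0904.0913.

[10] H. H. Chiu, Phys. Fluids **16**, 825 (1973).

[11] A. Königl, Phys. Fluids **23**, 1083 (1980).

[12] M. Munk and R. Prim, Proc. Natl. Acad. Sci. USA **33**, 137 (1947). For a special-relativistic version, see C. Rogers and T. Ruggeri, Rend. Lincei Mat. Appl. **35**, 447 (2024).

[13] E. Babichev, S. Chernov, V. Dokuchaev and Yu. Eroshenko, arXiv:0806.0916.

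[14] E. Babichev, V. Dokuchaev and Yu. Eroshenko, Phys. Rev. Lett. **93**, 021102 (2004).
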